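\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\fix}{fix}
\newcommand{\B}{\mathcal{B}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}

\title{Fixing sets and base sizes for symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em fixing number} of a graph is the least number of vertices whose
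pointwise stabilizer in the automorphism group is trivial. The {\em fixing
set} of a finite group consists of the fixing numbers of all finite graphs
with that automorphism group. Gibbons and Laison conjectured that the fixing
set of $S_n$ is $\{1,\ldots,n-1\}$ and asked whether every fixing set is an
interval.

We prove that for every $n\geq 2$ the fixing set of $S_n$ is
$\{\lceil (2n-2)/j\rceil : j\geq 2\}$. This set has about $\sqrt{8n}$
elements and is an interval only when $n\leq 6$, so the conjecture is false
and the answer to the question is no. We also find the base sizes of all
faithful actions of $S_n$. For $n\geq3$ they are the numbers above together
with the proper divisors of $2n-3$ and $2n-4$.
\end{abstract}

\section{Introduction}

An electrician has run seven identical wires from the cellar to the attic
and must now match up their ends. If her tester energizes one wire at a time,
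she needs six trips upstairs. Suppose instead that it energizes two wires at
once, so that she sees which two ends are live but not which is which. Then
four trips are enough, as Figure \ref{wires} shows, and three are not. One
can imagine more elaborate testers, and it is reasonable to wonder which
numbers of trips they could lead to when there are $n$ wires.

\begin{figure}[h]
\centering
\begin{picture}(260,24)(-10,-12)
\multiput(0,0)(40,0){7}{\circle{14}}
\put(-3,-3){\small 1}\put(37,-3){\small 2}\put(77,-3){\small 3}
\put(117,-3){\small 4}\put(157,-3){\small 5}\put(197,-3){\small 6}
\put(237,-3){\small 7}
\multiput(7,0)(40,0){2}{\line(1,0){26}}
\multiput(127,0)(40,0){2}{\line(1,0){26}}
\end{picture}
\caption{Four pairs which identify seven wires}\label{wires}
\end{figure}

The electrician is computing a fixing number, an invariant introduced by
Erwin and Harary \cite{EH} and, under the name determining number, by Boutin
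\cite{Bo}. The fixing number $\fix(G)$ of a finite graph $G$ is the least
size of a set of vertices which is fixed pointwise by no non-trivial
automorphism. Her two testers correspond to the complete graph $K_7$ and its
line graph. Both graphs have automorphism group $S_7$, and their fixing
numbers are $6$ and $4$.

Gibbons and Laison \cite{GL} proposed to find all the fixing numbers that
belong to a given finite group $\Gamma$, and called
\[\fix(\Gamma)=\{\fix(G): G \textup{ is a finite graph with }
\Aut(G)\cong\Gamma\}\]
its fixing set. They computed this set for abelian groups. Later work treats
dihedral groups \cite{La}, generalized quaternion groups \cite{GrL} and
hamiltonian groups \cite{SM}. Laison, McNicholas and Seaders \cite{LMS}
compared $\fix(\Gamma)$ with the set $\B(\Gamma)\supseteq\fix(\Gamma)$ of
base sizes of all faithful actions of $\Gamma$.

For symmetric groups, Gibbons and Laison conjectured that
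$\fix(S_n)=\{1,\ldots,n-1\}$. They also asked whether the fixing set of every
non-trivial finite group has the form $\{1,\ldots,k\}$. Their inflations of
complete graphs have fixing numbers $\lceil (n-1)/i\rceil$, and Graves and
Lauderdale \cite{GrL} obtained further values from line graphs. Other
elements come from Kneser graphs. By work of C\'aceres et al.\ \cite{CGGMP}
and Halasi \cite{Ha}, the action of $S_n$ on $m$-element sets has base size
$\lceil(2n-2)/(m+1)\rceil$ when $n$ is large compared with $m$. This base
size is now known for all $m$ and $n$ \cite{DR,MeS}. In the other direction,
Cameron \cite{Ca} deduced from a theorem of Whiston \cite{Wh} that no action
of $S_n$ has base size greater than $n-1$. None of these results excludes a
value below $n-1$. For that one must consider every subgroup of $S_n$ as a
possible stabilizer, and bases which mix points from different orbits.

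In this paper we show that
\[\fix(S_n)=\left\{\left\lceil\frac{2n-2}{j}\right\rceil : j=2,3,4,\ldots
\right\}\qquad\textup{for all } n\geq 2,\]
and we determine $\B(S_n)$ as well. Table \ref{values} lists some small
cases. For instance, no graph with automorphism group $S_7$ has fixing
number $5$, although $S_7$ does have an action with base size $5$.

\begin{table}[h]
\centering
\begin{tabular}{r|l|l}
$n$ & $\fix(S_n)$ & $\B(S_n)\setminus\fix(S_n)$\\ \hline
6 & $1,2,3,4,5$ & none\\
7 & $1,2,3,4,6$ & $5$\\
8 & $1,2,3,4,5,7$ & $6$\\
9 & $1,2,3,4,6,8$ & $5,7$\\
10 & $1,2,3,4,5,6,9$ & $8$\\
11 & $1,2,3,4,5,7,10$ & $6,9$
\end{tabular}
\caption{Fixing numbers and base sizes for small $n$}\label{values}
\end{table}

Section \ref{actions} deals with stabilizers in arbitrary actions of $S_n$.
It assigns an integer weight to each subgroup that contains a large
alternating group, and bounds base sizes from both sides in terms of weights.
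Theorem \ref{structure} shows that only these subgroups can occur as
stabilizers when the base size is not of the form $\lceil(2n-2)/j\rceil$.

Section \ref{base sizes} determines $\B(S_n)$ in Theorem \ref{all actions}.
The additional base sizes come from stabilizers which contain a large
alternating group but not the corresponding symmetric group.

Section \ref{graphs} shows that such stabilizers would give a graph an extra
automorphism. This yields the formula for $\fix(S_n)$ in Theorem \ref{main}.
Tymoczko \cite{Ty} used the same order of argument, first actions and then
edges, to classify the graphs with automorphism group $S_n$ and
distinguishing number $n$. The section ends by answering a further question
from \cite{GL}, about direct products. Our proofs depend on the
classification of finite simple groups through \cite{BGS} and \cite{Wh}.

\section{Fixing group actions}\label{actions}

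The fixing number of a graph depends only on which subgroups occur as vertex
stabilizers. We therefore set the edges aside and ask how many subgroups of
given types are needed to obtain a trivial intersection. Lemma \ref{lower}
and Proposition \ref{upper} give the two bounds that we use. They extend the
counting argument and the construction for Kneser graphs in \cite{CGGMP,Ha}.
The rest of the section leads to Theorem \ref{structure}, which says when the
bounds apply.

All groups, sets and graphs are finite. A {\em base} for a group $\Gamma$
acting faithfully on $X$ is a subset of $X$ with trivial pointwise
stabilizer, and the {\em base size} is the least size of a base. Thus
$\fix(G)$ is the base size of $\Aut(G)$ on the vertices of $G$. Throughout,
$n\geq2$ and
\[\Omega=\{1,\ldots,n\},\qquad N=2n-2,\qquad
F_n=\{\lceil N/j\rceil: j=2,3,4,\ldots\}.\]
For $Y\subseteq\Omega$ we regard $\Sym(Y)$ and $\Alt(Y)$ as subgroups of
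$S_n$ fixing each point outside $Y$. For $K\leq S_n$ let $\beta(K)$ be the
least number of conjugates of $K$ in $S_n$ with trivial intersection, or
$\infty$ if there is no such number. Enlarging $K$ cannot decrease
$\beta(K)$. If $K$ is the stabilizer of a point in a faithful action of
$S_n$, then the base size of that action is at most $\beta(K)$.

A proper subset $M$ of $\Omega$ is a {\em support} of $K$ if $M$ is
$K$-invariant and $K$ contains $\Alt(\Omega\setminus M)$. The support is
{\em full} if $K$ contains $\Sym(\Omega\setminus M)$. Let $H$ be the
permutation group induced on $M$ by $K$ if the support is full, and by
$K\cap A_n$ otherwise. Let $s$ be the base size of $H$ on $M$, so $s=0$ when
$H$ is trivial. The {\em weight} of the support is
\[w=2|M|-s.\]
If $M$ is non-empty then $s\leq |M|-1$, and so $w\geq2$.

For example, take $n=7$. The stabilizer of the set $\{1,2\}$ has the full
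support $\{1,2\}$, with $s=1$ and weight $3$. The group
$\Alt(\{2,\ldots,7\})$ has the support $\{1\}$, which has weight $2$ and is
not full. These groups have $\beta=4$ and $\beta=5$ respectively.

We use two properties of supports.
\begin{itemize}
\item[(S1)] Suppose $g\in S_n$ preserves $M$ and induces an element of $H$.
If $g$ is even or the support is full, then $g\in K$.
\item[(S2)] If the support is not full, then each element of $K$ which fixes
$M$ pointwise is even, and the group induced by $K$ on $M$ has a base of size
at most $s+1$.
\end{itemize}
For (S1), choose $k\in K$ agreeing with $g$ on $M$, with $k$ even if the
support is not full. Then $k^{-1}g$ lies in $K\cap\Sym(\Omega\setminus M)$.
For (S2), note that $K\cap\Sym(\Omega\setminus M)=\Alt(\Omega\setminus M)$
and that $H$ has index at most $2$ in the group induced by $K$.

The first lemma says that a base must have large total weight.

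\begin{lemma}\label{lower}
Let $K_1,\ldots,K_k$ be subgroups of $S_n$ with supports of weights
$w_1,\ldots,w_k$. If $K_1\cap\cdots\cap K_k$ is trivial then
$\sum w_i\geq 2n-4$. If in addition all of the supports are full, then
$\sum w_i\geq 2n-2$.
\end{lemma}

\begin{proof}
Let $M_i$, $H_i$ and $s_i$ belong to $K_i$ as above. Let $U$ be the set of
points which lie in no $M_i$. Call a point {\em shared} if it lies in $M_i$
for at least two indices $i$, and let $r_i$ be the number of shared points in
$M_i$. There are at most $\frac12\sum r_i$ shared points, so
\begin{equation}\label{count}
2n\leq 2|U|+\sum_i(2|M_i|-r_i).
\end{equation}

Let $L_i$ be the subgroup of $H_i$ which fixes every shared point of $M_i$,
viewed as a subgroup of $\Sym(M_i)$. The groups $\Sym(U),L_1,\ldots,L_k$ move
disjoint sets of points, so they generate their direct product $J$. Every
element of $J$ preserves each $M_i$ and induces an element of $H_i$ on it. By
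(S1), the group $J\cap A_n$ lies in every $K_i$, and hence $|J|\leq2$. If all
the supports are full then $J$ itself lies in every $K_i$ and is trivial.

When $J$ is trivial we have $|U|\leq1$ and $r_i\geq s_i$ for all $i$. Then
\eqref{count} gives $\sum w_i\geq 2n-2$. When $|J|=2$ there are two
possibilities. If $|U|=2$ and all $L_i$ are trivial, then \eqref{count} gives
$\sum w_i\geq 2n-4$. Otherwise $|U|\leq 1$, one $L_i$ has order $2$, and the
others are trivial. For that index $r_i\geq s_i-1$, so $\sum w_i\geq 2n-3$.
\end{proof}

To come close to equality, the supports should overlap in single points and
no point should lie in three of them. Suppose that $K$ has a support $M$ of
size $m$ and weight $w=2m-s$, and that $t$ is an integer with
\begin{equation}\label{range}
1\leq m\leq t-1\qquad\textup{and}\qquad t(m+1)<N\leq tw.
\end{equation}

\begin{construction}\label{overlap}
\hspace{1em}
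\begin{enumerate}
\item Put $u=1$ if the support is full and $u=2$ otherwise. Put $e=tm-n+u$.
\item Take a simple graph on the vertices $1,\ldots,t$ which has $e$ edges
and whose degrees differ by at most one. Let vertex $1$ have maximum degree.
\item For each $i$ let $M_i$ consist of the edges at $i$ together with
$m-\deg(i)$ new points. Add $u$ more points and identify the resulting set
with $\Omega$.
\item For each $i$ choose $g_i\in S_n$ which maps $M$ onto $M_i$ and maps a
base for $H$ into the set of edges at $i$. If $u=2$, let $g_1$ map a base for
the group induced by $K$ on $M$ into the set of edges at $1$. Put
$K_i=g_iKg_i^{-1}$.
\end{enumerate}
\end{construction}

Figure \ref{wires} is the case $n=7$, $m=2$ and $t=4$. The auxiliary graph
has two disjoint edges, which become the points $2$ and $5$.

\begin{proposition}\label{upper}
If \eqref{range} holds, then Construction \ref{overlap} can be carried out
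and $K_1\cap\cdots\cap K_t$ is trivial. In particular $\beta(K)\leq t$.
\end{proposition}

\begin{proof}
We have $2e=2tm-N+2(u-1)$ and $t\geq2$. Hence \eqref{range} gives
\[ts+2(u-1)\leq 2e\leq tm\leq t(t-1).\]
So the graph in step 2 exists and its degrees lie between $s$ and $m$. If
$u=2$ then vertex $1$ has degree at least $s+1$. The set in step 3 has
$e+(tm-2e)+u=n$ elements, and step 4 is possible by (S2).

Let $g$ lie in every $K_i$. It preserves each $M_i$. An edge $ii'$ is the
only point of $M_i\cap M_{i'}$, so $g$ fixes every edge. If $u=1$ it follows
that $g$ fixes each $M_i$ pointwise. Only one point remains, so $g$ is the
identity.

If $u=2$ then $g$ fixes $M_1$ pointwise, so $g$ is even by (S2). Therefore
$g$ induces an element of $g_iHg_i^{-1}$ on each $M_i$, and again $g$ fixes
each $M_i$ pointwise. An even permutation which fixes $n-2$ points is the
identity.
\end{proof}

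Call an integer $b$ a {\em gap} if $1\leq b\leq n-1$ and $b\notin F_n$. For
the rest of this section $b$ is a gap and $t=b-1$. An integer $m\geq0$ is
{\em small} if $b(m+1)<N$. The next lemma collects the arithmetic that we
need.

\begin{lemma}\label{arithmetic}
The following hold.
\begin{enumerate}
\item If $j$ is a positive integer and $tj<N$, then $bj<N$.
\item We have $n\geq 7$ and $N\leq t^2$, so $t\geq4$.
\item If $t=4$ then $n\in\{7,9\}$. If $t=5$ then $n\in\{8,11\}$.
\item If $m$ is small then $m\leq t-2$ and $n\geq 3m+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is clear for $j=1$. For $j\geq 2$ the inequalities $tj<N\leq bj$ would
give $b=\lceil N/j\rceil\in F_n$.

For $n\leq6$ one checks that $F_n=\{1,\ldots,n-1\}$, so $n\geq7$. Put
$j=\lceil N/b\rceil$, so that $N\leq bj\leq N+t$. By part 1 we have
$tj\geq N$. Subtracting gives $j\leq t$, and so $N\leq tj\leq t^2$.

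If $t=4$ then $n\leq9$, and $n=8$ is excluded because $\lceil14/3\rceil=5$.
If $t=5$ then $n\leq 13$. The values $n=7,9,10,12,13$ are excluded because
each of $12/2$, $16/3$, $18/3$, $22/4$ and $24/4$ has ceiling $6$.

If $m$ is small then $m+1<t^2/(t+1)<t$. When $b\geq6$ we also have
$3(m+1)<n-1$. When $b=5$, either $n=7$ and $m\leq1$ or $n=9$ and $m\leq2$.
\end{proof}

We now show that $\beta(K)\leq t$ for three kinds of subgroup $K$. The first
is the stabilizer of a set which is not small. This case is contained in the
known results on subsets \cite{CGGMP,Ha}, and we include the short argument.

\begin{lemma}\label{sets}
If $K$ preserves a set of size $m\leq n/2$ and $m$ is not small, then
$\beta(K)\leq t$.
\end{lemma}

\begin{proof}
By Lemma \ref{arithmetic} we have $t(m+1)\geq N$ and
$0\leq n-1-t\leq\binom t2$. Consider a family of $n$ distinct subsets of
$\{1,\ldots,t\}$ made up of the empty set, all singletons and $n-1-t$ pairs.
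The sum of their sizes is $N-t\leq tm$.

If a family is not closed under taking supersets, we can raise the sum of
its sizes by one by adding an element to one member, keeping the members
distinct. If it is closed, then each element lies in at least half of the
members and the sum is at least $tn/2\geq tm$. So some family of $n$ distinct
sets has sum exactly $tm$.

Suppose $i$ lies in more than $m$ members of this family and $i'$ lies in
fewer than $m$. More members contain $i$ without $i'$ than contain $i'$
without $i$. So we can replace $i$ by $i'$ in some member and keep the
members distinct. After repeating this, every element lies in exactly $m$
members.

Index the members as $A_x$ with $x\in\Omega$. The $t$ sets $\{x:i\in A_x\}$
have size $m$, and only the identity preserves all of them. Each is preserved
by a conjugate of $K$.
\end{proof}

In the next two lemmas $M$ is a subset of $\Omega$ whose size $m$ is small,
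and $\Delta=\Omega\setminus M$ has size $d$. Lemma \ref{arithmetic} gives
$d\geq 2m+3$ and $d\geq6$.

\begin{lemma}\label{imprimitive}
If $L\leq\Sym(\Delta)$ is transitive and imprimitive on $\Delta$, then
$\beta(\Sym(M)\times L)\leq t$.
\end{lemma}

\begin{proof}
We may assume that $L$ is the stabilizer of a partition of $\Delta$ into $c$
blocks of size $a$, where $a,c\geq2$. A conjugate of $K=\Sym(M)\times L$ is
then specified by a set $M'$ of size $m$ and a partition of its complement
into $c$ blocks of size $a$.

Morris and Spiga \cite[Theorem 1.1]{MoS} determined the base size of
$\Sym(\Delta)$ on such partitions. For $d\geq6$ it is $5$ if $(a,c)=(4,2)$,
it is $\lceil\log_2(a+3)\rceil+1$ in the other cases with $c=2$, and it is at
most $\max\{4,\lceil\log_c(a+2)\rceil+1\}$ if $c\geq3$. Put $p=5$ if
$(a,c)=(4,2)$ and $p=\lceil\log_2(d+6)\rceil$ otherwise. In every case the
base size is at most $p$, so some $p$ conjugates of $K$ intersect in
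$\Sym(M)$.

Divide $M$ into three parts $M_0,M_1,M_2$, possibly empty, with $M_0$ the
largest. Specify a conjugate $K'$ as follows. Put $M_0$ into $M'$. Spread
$M_1$ over $\lfloor c/2\rfloor$ blocks and $M_2$ over $\lfloor c/2\rfloor$
other blocks, with at most $a-1$ of these points in each block. There is room
because
\[\lfloor c/2\rfloor(a-1)\geq\tfrac12(c-1)(a-1)\geq\tfrac14(d-3)\geq
\tfrac12 m.\]
Fill the remaining places with the points of $\Delta$. Every block now meets
$\Delta$, so $K'\cap\Sym(M)$ preserves every block and hence preserves each of
$M_0,M_1,M_2$. Put $q=0$ if $m\leq1$ and $q=\lceil\log_3m\rceil$ otherwise.
The points of $M$ can be separated by $q$ such divisions, so
$\beta(K)\leq p+q$.

We compare $p+q$ with $t$ using Lemma \ref{arithmetic}, which gives
$d\leq t^2/2+1$ and $m\leq t-2$, and the fact that $d$ is composite.
\begin{itemize}
\item If $t\geq10$ then $p+q<\log_2(t^2/2+7)+\log_3(t-2)+2<t$.
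\item If $t$ is $8$ or $9$ then $p\leq6$ and $q\leq2$. If $t=7$ then
$p\leq5$ and $q\leq2$.
\item If $t=6$ then $p\leq5$, and $q\leq1$ unless $m=4$.
\item If $t=5$ then $(n,m)$ is $(8,0)$, $(11,1)$ or $(11,2)$. In each case
$p+q\leq5$.
\item If $t=4$ then $(n,m)$ is $(7,1)$, $(9,0)$ or $(9,1)$. Here $p+q=4$
unless $(a,c)=(4,2)$.
\end{itemize}

Two cases remain. If $t=6$ and $m=4$, then $35<N\leq36$. So $n=19$ and
$d=15$, which forces $c\geq3$. Put one point of $M$ in $M'$ and the other
three in different blocks. This single conjugate meets $\Sym(M)$ trivially,
so $\beta(K)\leq6$.

If $t=4$ and $(a,c)=(4,2)$, then $n=9$ and $m=1$. For $1\leq i\leq4$ take the
conjugate with $M'=\{i\}$ which has $(\{1,2,3,4\}\setminus\{i\})\cup\{i+4\}$
as a block. An element of all four conjugates fixes $1,2,3,4$. It therefore
preserves these four blocks and fixes $5,6,7,8$, so it is the identity.
\end{proof}

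The third kind of subgroup acts primitively on $\Delta$.

\begin{lemma}\label{primitive}
If $L\leq\Sym(\Delta)$ is primitive on $\Delta$ and does not contain
$\Alt(\Delta)$, then $\beta(\Sym(M)\times L)\leq t$.
\end{lemma}

\begin{proof}
Write $K=\Sym(M)\times L$ and first suppose that $d\geq11$. Burness,
Guralnick and Saxl \cite[Theorem 1.1]{BGS} proved that for $d\geq 11$ each of
$S_d$ and $A_d$ has base size at most $3$ on the cosets of any maximal
subgroup which is primitive and does not contain $A_d$. Since $L$ lies in
such a subgroup, three conjugates of $K$ intersect in $\Sym(M)$. By Bochert's
theorem \cite[Theorem 3.3B]{DM}, the group $L$ has a base $Y\subseteq\Delta$
with $|Y|\leq d/2$. As $m\leq d/2$, there is $g\in S_n$ with
$M\subseteq g(\Delta\setminus Y)$. An element of $\Sym(M)\cap gKg^{-1}$ fixes
$g(Y)$ pointwise. It therefore fixes $g(\Delta)\supseteq M$ pointwise and is
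trivial. Thus $\beta(K)\leq4\leq t$.

Now suppose that $6\leq d\leq10$. By the classical list of primitive groups
of small degree (see \cite[Appendix B]{DM}), we may enlarge $L$ to one of the
following groups. The last row gives its base size on $\Delta$.
\begin{center}\small
\setlength{\tabcolsep}{3pt}
\begin{tabular}{cccccccc}
$\PGL_2(5)$ & $\AGL_1(7)$ & $\PSL_3(2)$ & $\PGL_2(7)$ & $\AGL_3(2)$ &
$\AGL_2(3)$ & $\PGaL_2(8)$ & $\PGaL_2(9)$\\
$d=6$ & $d=7$ & $d=7$ & $d=8$ & $d=8$ & $d=9$ & $d=9$ & $d=10$\\ \hline
3 & 2 & 3 & 3 & 4 & 3 & 4 & 4
\end{tabular}
\end{center}

Suppose $m\leq1$ and $L$ is $\AGL_3(2)$ or $\PSL_3(2)$, so that $K=L$. Under a
suitable isomorphism $A_8\cong\mathrm{GL}_4(2)$, the group $\AGL_3(2)$ is the
stabilizer of a non-zero vector. A basis therefore gives four conjugates in
$S_8$ with trivial intersection. Since $\AGL_3(2)$ is transitive, the
conjugating permutations can be chosen to fix a given point. The stabilizer
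of that point is $\PSL_3(2)$, so this group has four conjugates in $S_7$ with
trivial intersection. In both cases $\beta(K)\leq4$.

Suppose $m=0$ and $L$ is another group in the list. Then $d=n\geq7$, and each
non-trivial element of $L$ moves at least six points. Let $\tau=(x\,y)$ and
$g\in L\cap\tau L\tau$. The element $\tau g\tau g^{-1}$ of $L$ moves at most
four points, so it is trivial and $g$ preserves $\{x,y\}$. Choose a base
$\{y_1,y_2,y_3,y_4\}$ for $L$. The intersection of $L$ with its conjugates by
$(y_1\,y_2)$, $(y_2\,y_3)$ and $(y_3\,y_4)$ fixes this base pointwise. Again
$\beta(K)\leq4$.

In all remaining cases $m\geq1$ and $L$ has a base of size at most $t-1$.
Indeed, if $t=4$ and $m\geq1$ then $d\leq8$, and $d=8$ only if $m=1$, where
$\AGL_3(2)$ has already been treated. For $x\in M$ and $y\in\Delta$, the
intersection of $K$ with its conjugate by $(x\,y)$ preserves both $M$ and
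$(M\setminus\{x\})\cup\{y\}$, so it fixes $x$ and $y$. Choose $t-1$ such
transpositions so that the points $x$ cover $M$ and the points $y$ cover a
base for $L$. The corresponding conjugates and $K$ have trivial intersection.
\end{proof}

Together these lemmas describe the subgroups for which $t$ conjugates are
not enough.

\begin{theorem}\label{structure}
Let $b$ be a gap and let $K\leq S_n$ satisfy $\beta(K)\geq b$. Then $K$ has a
support $M$ with $b(|M|+1)<N$.
\end{theorem}

\begin{proof}
Let $m_0$ be the largest small integer. By Lemma \ref{sets}, each
$K$-invariant set has size at most $m_0$ or at least $n-m_0$. If every orbit
of $K$ had size at most $m_0$, then some union of orbits would have size
greater than $m_0$ and at most $2m_0$. This is impossible because $n>3m_0$.
So $K$ has an orbit $\Delta$ whose complement $M$ has small size $m$.

Let $L$ be the group induced by $K$ on $\Delta$. Then $K\leq\Sym(M)\times L$,
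so $L$ contains $\Alt(\Delta)$ by Lemmas \ref{imprimitive} and
\ref{primitive}. It follows that $|K|>m!$, and hence the kernel
$K\cap\Sym(\Delta)$ of the action on $M$ is non-trivial. This kernel is a
normal subgroup of $L$. Since $|\Delta|\geq6$, it contains $\Alt(\Delta)$.
\end{proof}

\section{Base sizes for $S_n$ actions}\label{base sizes}

We can now list the base sizes of all faithful actions of $S_n$, transitive
or not. The first step is to see what an action must look like if its base
size lies outside $F_n$.

\begin{proposition}\label{outside}
Suppose $S_n$ acts faithfully on $X$ with base size $b\notin F_n$. Then
$n\geq7$ and $b$ is a proper divisor of $2n-3$ or of $2n-4$. Moreover, one can
choose a support of size at most $n/3-1$ for the stabilizer of each point of
$X$ so that at least one of these supports is not full.
\end{proposition}

\begin{proof}
Whiston \cite{Wh} proved that a subset of $S_n$ in which no element lies in
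the subgroup generated by the others has at most $n-1$ elements. For each
point of a smallest base, some permutation moves that point and fixes the
rest of the base. These permutations form such a subset, so $b\leq n-1$, as
noted in \cite{Ca}. Thus $b$ is a gap and $n\geq7$. Put $t=b-1$.

Every stabilizer $K$ of a point of $X$ has $\beta(K)\geq b$. By Theorem
\ref{structure} we can choose a support of small size for each of them. Small
sizes are at most $n/3-1$ by Lemma \ref{arithmetic}. Let $w$ be the largest
weight of the chosen supports. Lemma \ref{lower}, applied to the stabilizers
of the points of a smallest base, gives $bw\geq 2n-4$.

A chosen support of weight $w$ is therefore non-empty, and $w\geq2$. Its size
$m$ satisfies $1\leq m\leq t-2$ and $t(m+1)<N$. If $tw\geq N$, then
Proposition \ref{upper} would give a base of size at most $t$. So $tw<N$, and
Lemma \ref{arithmetic} gives $bw<N$. Hence $bw$ is $2n-4$ or $2n-3$. The
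second bound of Lemma \ref{lower} shows that the supports are not all full.
\end{proof}

Very simple subgroups realize all the values that are left. For
$2\leq j\leq N$ put $m=\lceil j/2\rceil$ and define
\[P_j=\left\{\begin{array}{ll}
\Sym(\{m+1,\ldots,n\}) & \textup{ if $j$ is even, and}\\
\Sym(\{1,2\})\times\Sym(\{m+1,\ldots,n\}) & \textup{ if $j$ is odd.}
\end{array}\right.\]
The set $\{1,\ldots,m\}$ is a full support of $P_j$ with weight $j$.

\begin{lemma}\label{cover}
Let $1\leq r\leq n-1$ and $k=\lceil 2r/j\rceil$. If $j$ is odd, assume that
$k\geq2$. Then there are $k$ conjugates of $P_j$ whose intersection fixes at
least $r$ points of $\Omega$.
\end{lemma}

\begin{proof}
If $j$ is even, any $j/2$ points are fixed by a conjugate of $P_j$, and the
claim is clear.

Suppose $j$ is odd. Then $k\leq(2r+2)/3\leq 2n/3$. So there is a graph with
$k$ edges on $\lfloor 3k/2\rfloor$ points of $\Omega$ whose components are
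paths with two edges, except for one path with three edges when $k$ is odd.
For each edge choose a conjugate of $P_j$ in which that edge plays the role
of $\{1,2\}$. The intersection of these conjugates preserves every edge, so it
fixes every point of the paths. Each conjugate also fixes $m-2$ points, which
can be chosen freely outside its edge. Since
$\lfloor 3k/2\rfloor+k(m-2)=\lfloor kj/2\rfloor\geq r$, we can arrange that at
least $r$ points are fixed.
\end{proof}

This matches the lower bound for full supports.

\begin{corollary}\label{realize}
For each $b\in F_n$ there is an integer $j$ with $2\leq j\leq N$ and the
following property. If $P_j$ is a point stabilizer in an action of $S_n$, and
every point stabilizer has a full support of weight at most $j$, then the
action is faithful and has base size $b$.
\end{corollary}

\begin{proof}
Choose $j\geq2$ with $b=\lceil N/j\rceil$, taking $j=N$ if $b=1$. Lemma
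\ref{cover} with $r=n-1$ gives $\beta(P_j)\leq b$. By Lemma \ref{lower}, a
base of size $k$ satisfies $kj\geq N$, so $k\geq b$.
\end{proof}

The other values are obtained by passing to even permutations.

\begin{theorem}\label{all actions}
For $n\geq3$, the set $\B(S_n)$ of base sizes of faithful actions of $S_n$
consists of the numbers $\lceil(2n-2)/j\rceil$ with $j\geq2$ together with
the proper divisors of $2n-3$ and of $2n-4$.
\end{theorem}

\begin{proof}
Proposition \ref{outside} shows that no other number occurs. By Corollary
\ref{realize}, the actions on the cosets of the groups $P_j$ realize all of
$F_n$. In particular they realize $1$.

It remains to treat $b\geq2$ with $bj\in\{2n-4,2n-3\}$ for some $j\geq2$.
Here $j\leq n-2$. For $2\leq i\leq n-2$ put $Q_i=P_i\cap A_n$. This group has
the support $\{1,\ldots,\lceil i/2\rceil\}$, again of weight $i$.

If $bj=2n-4$, let $X$ be the set of cosets of $Q_j$. By Lemma \ref{cover},
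some $b$ conjugates of $Q_j$ have an intersection which fixes $n-2$ points.
This intersection lies in $A_n$, so it is trivial.

If $bj=2n-3$, then $b$ and $j$ are odd and at least $3$. Let $X$ be the
disjoint union of the sets of cosets of $P_j$ and of $Q_{j-1}$. By Lemma
\ref{cover}, some $b-1$ conjugates of $P_j$ have an intersection which fixes
$(b-1)j/2$ points. Choose a conjugate of $Q_{j-1}$ which fixes $(j-1)/2$ other
points. The intersection of all $b$ groups lies in $A_n$ and fixes
$(bj-1)/2=n-2$ points, so it is trivial.

In both cases the action on $X$ is faithful with base size at most $b$. Every
stabilizer has a support of weight at most $j$, and $(b-1)j<2n-4$. By Lemma
\ref{lower} the base size is exactly $b$.
\end{proof}

The theorem shows that $\B(S_n)=\{1,\ldots,n-1\}$ for $n\leq9$, and that
$n-3$ is missing from $\B(S_n)$ for every $n\geq10$. So base size sets can have
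holes, which raises an inverse problem.

\begin{question}
Which finite sets of positive integers have the form $\B(\Gamma)$ for a
finite group $\Gamma$?
\end{question}

\section{Fixing graphs using supports}\label{graphs}

We now restore the edges. Adjacency involves only two vertices at a time,
and two small supports always leave room for a transposition which avoids
them both. This rules out the actions of Proposition \ref{outside}. A similar
obstruction forces graphs with automorphism group $A_n$ to be very large; see
Liebeck \cite{Li}.

\begin{lemma}\label{full}
Let $n\geq3$ and let $G$ be a graph with $\Aut(G)=S_n$. Suppose that the
stabilizer of each vertex $v$ has a support $M_v$ with $|M_v|\leq n/2-1$. Then
all of these supports are full.
\end{lemma}

\begin{proof}
For each vertex $v$ put $\theta(v)=\tau.v$, where $\tau$ is a transposition of
two points outside $M_v$. The product of two such transpositions lies in
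$\Alt(\Omega\setminus M_v)$ and fixes $v$, so $\theta(v)$ does not depend on
the choice of $\tau$.

Given vertices $u$ and $v$, there is a transposition of two points outside
$M_u\cup M_v$. It is an automorphism of $G$ which agrees with $\theta$ on both
$u$ and $v$. Hence $\theta$ is injective and preserves adjacency and
non-adjacency, so $\theta\in\Aut(G)$.

Given $g\in S_n$ and a vertex $v$, choose a transposition $\tau$ of two points
outside $M_v\cup g^{-1}(M_{g.v})$. Then $g\tau g^{-1}$ exchanges two points
outside $M_{g.v}$, and
\[\theta(g.v)=(g\tau g^{-1}).(g.v)=g.\theta(v).\]
So $\theta$ lies in the centre of $S_n$ and is the identity. Thus the
stabilizer of each vertex $v$ contains every transposition of two points
outside $M_v$.
\end{proof}

The actions of Corollary \ref{realize}, on the other hand, can be built into
graphs. The fixing numbers for even $j$ were already obtained in \cite{GL},
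and those for small $j$ are given by Kneser graphs \cite{CGGMP,Ha}. The
following construction covers every $j$ at once.

\begin{construction}\label{layers}
Let $2\leq j\leq N$ and $m=\lceil j/2\rceil$.
\begin{enumerate}
\item Let layer $0$ be a complete graph on $\Omega$. For $1\leq i\leq m$ let
layer $i$ consist of the sequences of $i$ distinct points of $\Omega$. Join
every two vertices of layer $1$.
\item Join $(x_1,\ldots,x_i)$ to the point $x_i$ in layer $0$ and, if
$i\geq2$, to the sequence $(x_1,\ldots,x_{i-1})$.
\item If $j$ is odd, identify each sequence of length at least $2$ with the
sequence obtained by exchanging its first two terms. Discard repeated edges.
\item Attach a pendant path with $i$ edges to each vertex of layer $i$. Call
the resulting graph $G_j$.
\end{enumerate}
\end{construction}

We can now prove the formula stated in the introduction.

\begin{theorem}\label{main}
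For every $n\geq2$,
\[\fix(S_n)=\left\{\left\lceil\frac{2n-2}{j}\right\rceil: j=2,3,4,\ldots
\right\}.\]
\end{theorem}

\begin{proof}
Suppose $\Aut(G)=S_n$ and $\fix(G)\notin F_n$. By Proposition \ref{outside}
we have $n\geq7$, and the vertex stabilizers have supports of size at most
$n/3-1$ which are not all full. This contradicts Lemma \ref{full}. Therefore
$\fix(S_n)\subseteq F_n$.

Conversely, let $b\in F_n$ and take $j$ as in Corollary \ref{realize}. The
group $S_n$ acts faithfully on $G_j$ by automorphisms. After step 3 of
Construction \ref{layers} every vertex has degree at least $2$. So repeatedly
deleting leaves from $G_j$ removes exactly the pendant paths. The lengths of
these paths show that every automorphism preserves every layer. A vertex of
layer $i\geq1$ is determined by its neighbours in the lower layers. By
induction on $i$, an automorphism which fixes layer $0$ pointwise is trivial.
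Hence $\Aut(G_j)=S_n$.

A vertex in layer $0$ or $1$ has stabilizer conjugate to $P_2$. A vertex in
layer $i\geq2$ has stabilizer conjugate to $P_{2i}$ if $j$ is even and to
$P_{2i-1}$ if $j$ is odd. A vertex on a pendant path has the same stabilizer
as the vertex where the path is attached. So every stabilizer has a full
support of weight at most $j$, and $P_j$ occurs in layer $m$. Corollary
\ref{realize} gives $\fix(G_j)=b$.
\end{proof}

This settles the conjecture of \cite{GL} for every $n$ and shows that fixing
sets need not be intervals.

\begin{corollary}\label{conjecture}
The set $\fix(S_n)$ has $\lfloor\sqrt{8n-11}\rfloor-1$ elements. It equals
$\{1,\ldots,n-1\}$ if $n\leq6$. If $n\geq7$ it contains $1$ and $n-1$ but not
$n-2$.
\end{corollary}

\begin{proof}
Let $y$ be a positive integer, and put $x=y-1$ and $q=\lfloor\sqrt x\rfloor$.
Then $\lceil y/j\rceil-1=\lfloor x/j\rfloor$. The integers $j=1,\ldots,q$ give
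$q$ distinct values of $\lfloor x/j\rfloor$, each at least $q$. The integers
$j>q$ give the values $0,\ldots,q-1$, and they give $q$ as a further value
exactly when $x\geq q(q+1)$. So $\lceil y/j\rceil$ takes
$\lfloor\sqrt{4y-3}\rfloor$ values as $j$ runs over the positive integers.
Taking $y=2n-2$ and omitting $j=1$ gives the count.

The case $n\leq6$ was noted in the proof of Lemma \ref{arithmetic}. If
$n\geq7$, then $j=2$ gives $n-1$, while every $j\geq3$ gives a value at most
$\lceil(2n-2)/3\rceil\leq n-3$.
\end{proof}

The next proposition shows that no fixing set with the same largest element
can be much smaller. Asymptotically, the size of $\fix(S_n)$ is only $\sqrt2$
times a lower bound that holds for all groups.

\begin{proposition}\label{closure}
Let $\Gamma$ be a non-trivial group and let $k\in\fix(\Gamma)$. Then
$\lceil k/m\rceil\in\fix(\Gamma)$ for every positive integer $m$. In
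particular $\fix(\Gamma)$ has at least $\lfloor\sqrt{4k-3}\rfloor$ elements.
\end{proposition}

\begin{proof}
We may assume $m\leq k$. Choose a graph $G$ with $\Aut(G)=\Gamma$ and
$\fix(G)=k$. Replacing $G$ by its complement if necessary, we may assume that
it is connected. Carry out Construction \ref{layers} with $j=2m$, using $G$ in
place of the complete graph as layer $0$. As in the proof of Theorem
\ref{main}, the new graph has automorphism group $\Gamma$. Its vertex
stabilizers are the pointwise stabilizers of the non-empty sets of at most
$m$ vertices of $G$. So its fixing number is $\lceil k/m\rceil$. These values
were counted in the proof of Corollary \ref{conjecture}.
\end{proof}

Gibbons and Laison \cite{GL} also showed that $\fix(\Gamma_1\times\Gamma_2)$
contains the sumset $\fix(\Gamma_1)+\fix(\Gamma_2)$. They asked whether, for
non-trivial groups, its only other element is $1$. The answer is no.

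\begin{corollary}
The number $8$ lies in $\fix(S_{16}\times S_2)$ but not in
$\fix(S_{16})+\fix(S_2)$.
\end{corollary}

\begin{proof}
The disjoint union of the complete graphs on $16$ and $2$ vertices has
automorphism group $S_{16}\times S_2$ and fixing number $16$. By Proposition
\ref{closure}, the fixing set of this group contains $8$. On the other hand
$\fix(S_2)=\{1\}$. Since $\lceil30/4\rceil=8$ and $\lceil30/5\rceil=6$,
Theorem \ref{main} shows that $7\notin\fix(S_{16})$.
\end{proof}

\end{document}
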